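\documentclass[conference,a4paper,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\su}{{\sf u}}
\newcommand{\sv}{{\sf v}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\sloppy

\title{Lattices of Null Designs: Wilson's Theorem at Linear Strength and Exact Johnson-Type Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wilson's theorem on $t$-designs of large index holds with only a polynomial loss, even when $t$ is linear in the number $n$ of points. More generally, every fractional clique decomposition of a divisible $t$-uniform multi-hypergraph can be rounded to an integral one by changing each weight by $n^{O(1)}$, as long as $t/n$ stays below a constant less than $1/2$. This range is best possible, and at $n=2t+2$ the loss is $\exp(\Theta(\sqrt n))$. It follows that the Johnson-type bound for constant-weight codes of large list size is exact at linear weights, over alphabets of polynomial size. The proofs use the reverse Minkowski theorem.
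\end{abstract}

\section{Introduction}

A binary constant-weight code meets the Johnson bound when its supports form a design. Wilson \cite{Wilson75} proved that designs of strength two exist whenever the divisibility conditions hold and the length is large. Lamken and Wilson \cite{LW} extended this to edge-colored digraphs, and Chee \emph{et al.} \cite{Chee} used the extension to attain Johnson-type bounds for several families of codes. Keevash \cite{Keevash14} later established the existence of designs of every strength.

In all these results the weight is fixed and the length grows. For coding theory, weight proportional to the length is at least as natural, and there the methods break down at their first step. That step is arithmetic. One solves the covering equations in integers, as Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson73} did, and one must then control the size of the solution. The explicit estimates known to us pass through a local inverse of an inclusion matrix \cite{KLP,Keevash24,Cui}, and they lose a factor at least exponential in the strength $t$.

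We ask how much of this loss is real. We show that for $t\le(1/2-\varepsilon)n$ a polynomial loss suffices, and that no polynomial suffices as $t/n\to1/2$. As a consequence we determine exactly the size of optimal $q$-ary constant-weight codes with a given large list size, for weights up to a constant fraction of the length.

We do not reach list size one. In particular, we do not settle whether Steiner systems $S(t,t+1,n)$ exist with $n$ subexponential in $t$.

\section{Preliminary}

Write $[n]=\{1,\dots,n\}$. Throughout, $0\le t<w<n-t$, and
\[
N=\binom nw,\qquad s=n-2t,\qquad \lambda_0=\binom{n-t}{w-t}.
\]
The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences. The Euclidean norm is $|\cdot|$.

\subsection{Constant-Weight Codes and List Size}

Let $\su,\sv\in\bz_q^n$ have weights $w$ and $t$. Their Hamming distance is at least $w-t$, with equality if and only if $\su$ agrees with $\sv$ on the support of $\sv$. In that case we say that $\su$ \emph{covers} $\sv$.

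A set $\C$ of words of weight $w$ has \emph{list size $\lambda$ at strength $t$} if every word of weight $t$ is covered by at most $\lambda$ codewords. Let $A_q(n,w,t;\lambda)$ be the largest size of such a code. Counting covering pairs gives the Johnson-type bound
\begin{equation}\label{johnson}
A_q(n,w,t;\lambda)\le\lambda(q-1)^t\binom nt\Big/\binom wt .
\end{equation}
A code of distance $2w-2t+1$ has list size one. Thus the case $\lambda=1$, $t=2$ of \eqref{johnson} is, without the floors, the bound for distance $2w-3$ studied in \cite{Chee}.

The closest earlier results are the following.
\begin{enumerate}[(i)]
\item For $\lambda=1$, subject to divisibility, \eqref{johnson} is attained
\begin{enumerate}[(a)]
\item for fixed $w$ and large $n$, when $t=2$ \cite{Wilson75,Chee}, when $q=2$ \cite{Keevash14}, and in general \cite{WLS};
\item for $q=2$, $w=t+1$ and certain $n<3^{9t+15}$ \cite{Cui}.
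\end{enumerate}
\item For large $\lambda$,
\begin{enumerate}[(a)]
\item the divisibility conditions suffice for designs with repeated blocks \cite{GJ,Wilson73};
\item simple designs exist for every $t$ \cite{Teirlinck}, and with at most $(Cn/t)^{Ct}$ blocks \cite{KLP}.
\end{enumerate}
\end{enumerate}

\subsection{Decompositions of Multi-Hypergraphs}

Let $W_j$ be the inclusion matrix of the $j$-subsets of $[n]$ against the $w$-subsets. Regard an integer vector $b$ indexed by $t$-sets as a multi-hypergraph. A solution of $W_tx=b$ is a \emph{real} or an \emph{integral decomposition} of $b$, according to its entries. It is a \emph{decomposition} if its entries are nonnegative integers. A decomposition of $\lambda\one$ is a $t$-$(n,w,\lambda)$ design, with repeated blocks allowed.

Call $b$ \emph{divisible} if $\binom{w-i}{t-i}$ divides $\sum_{T\supseteq I}b(T)$ for every $i\le t$ and every $i$-set $I$. For $b=\lambda\one$ this means
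\begin{equation}\label{div}
\binom{w-i}{t-i}\ \Big|\ \lambda\binom{n-i}{t-i}\quad\text{for }0\le i\le t .
\end{equation}

\begin{theorem}[Wilson \cite{Wilson73,Wilson90}; see also \cite{GJ}]\label{wilson}
An integer vector $b$ has an integral decomposition if and only if it is divisible.
\end{theorem}

Our main theorem locates an integral decomposition near any prescribed real one. Define
\[
B(n,t)=
\begin{cases}
Cn^3,&\text{if }t\le n/3,\\[2pt]
\exp\!\big(C\min\{\sqrt n,\ \tfrac ns\ln n\}\big),&\text{otherwise},
\end{cases}
\]
with $C$ sufficiently large. For $t\le(1/2-\varepsilon)n$ this is $n^{O(1/\varepsilon)}$.

\begin{theorem}\label{main}
Let $b$ be divisible and let $x$ be a real decomposition of $b$. Then $b$ has an integral decomposition $z$ with $\|z-x\|_\infty\le B(n,t)$. In particular, if all entries of $x$ are at least $B(n,t)$, then $b$ has a decomposition.
\end{theorem}

\subsection{Lattices}

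The determinant and the dual $\Lambda^*$ of a lattice $\Lambda$ are taken within its span. The zero lattice has determinant one, and every sublattice of $\bz^N$ has determinant at least one. Let $\pi_U$ denote orthogonal projection onto $U$. We use three standard facts.
\begin{enumerate}[(L1)]
\item If $U$ is spanned by vectors of $\Lambda$, then
\begin{align*}
\det\Lambda&=\det(\Lambda\cap U)\det(\pi_{U^\perp}\Lambda),\\
\det(\Lambda^*\cap U^\perp)&=\det(\Lambda\cap U)/\det\Lambda .
\end{align*}
\item Any two sublattices satisfy
\[
\det(M_1\cap M_2)\det(M_1+M_2)\le\det M_1\det M_2 .
\]
\item If $W$ is an integer $r\times N$ matrix of rank $r$, then
\[
\det(\bz^N\cap\ker W)=\sqrt{\det(WW^{\mathsf T})}\big/[\bz^r:W\bz^N].
\]
\end{enumerate}
For $\Lambda\neq0$, put
\[
\mu(\Lambda)=\min_{0\ne M\subseteq\Lambda}(\det M)^{1/\rk M}.
\]
The minimum is attained, since only finitely many sublattices have determinant below a given bound. Our main tool is the reverse Minkowski theorem, stated here after rescaling.

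\begin{theorem}[Regev and Stephens-Davidowitz \cite{RSD}]\label{rm}
Let $\Lambda$ have rank $m$ and put $\tau=C\ln(2m)$. Then
\[
\sum_{y\in\Lambda}\exp\!\big(-\pi\tau^2|y|^2/\mu(\Lambda)^2\big)\le\frac32 .
\]
\end{theorem}

Two integral decompositions of $b$ differ by an element of $L_t=\bz^N\cap\ker W_t$, the lattice of \emph{null designs}. The proof of Theorem \ref{main} has two steps.
\begin{enumerate}[(A)]
\item Bound the rounding error in terms of $\mu(L_t^*)$.
\item Use the symmetric group to reduce $\mu(L_t^*)$ to explicit determinants.
\end{enumerate}
Step (A) follows the use of Theorem \ref{rm} for covering radii in \cite{DR,RSD}. To our knowledge, it has not previously been applied to designs. The numerical estimates for step (B) are placed in the appendices.

\section{Rounding Fractional Decompositions}

The row space of $W_t$ consists of the polynomials of degree at most $t$ in the indicator variables of a $w$-set. Complementation preserves these polynomials, so it identifies the lattices $L_t$ for weights $w$ and $n-w$. In this section we may therefore assume $w\le n/2$.

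\subsection{Rounding in a Lattice}

The following lemma combines Theorem \ref{rm} with a standard tail estimate for discrete Gaussians, which goes back to Banaszczyk \cite{Ban}.

\begin{lemma}\label{round}
Let $L\subseteq\br^N$ be a nonzero lattice with span $E$. For every $a\in E$ there is $X\in L+a$ with
\[
\|X\|_\infty\le C(\ln 2N)^{3/2}/\mu(L^*).
\]
\end{lemma}

\begin{proof}
Let $m=\rk L$ and $\sigma=\tau/\mu(L^*)$. For $a'\in E$ put $\rho(a')=\sum_{x\in L+a'}e^{-\pi|x|^2/\sigma^2}$. Poisson summation gives
\[
\rho(a')=\frac{\sigma^m}{\det L}\sum_{y\in L^*}e^{-\pi\sigma^2|y|^2}\cos\big(2\pi\langle y,a'\rangle\big).
\]
By Theorem \ref{rm}, the last sum lies in $[1/2,3/2]$. Hence any two values of $\rho$ have ratio at most three.

Choose $X\in L+a$ with probability proportional to $e^{-\pi|X|^2/\sigma^2}$. For $h\in E$, completing the square yields
\[
\mathbb E\,e^{2\pi\langle h,X\rangle}
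=e^{\pi\sigma^2|h|^2}\frac{\rho(a-\sigma^2h)}{\rho(a)}
\le3e^{\pi\sigma^2|h|^2}.
\]
Let $e_i$ be a coordinate vector and take $h=\pm(r/\sigma^2)\pi_Ee_i$. Since $|\pi_Ee_i|\le1$, Markov's inequality gives
\[
\Pr(|X_i|\ge r)\le6e^{-\pi r^2/\sigma^2}.
\]
With $r=\sigma\sqrt{\ln 6N}$, the sum of these probabilities over all $i$ is less than one.
\end{proof}

\subsection{The Densest Sublattice of $L_t^*$}

The next observation is classical in the reduction theory of Stuhler and Grayson \cite{Grayson}.

\begin{lemma}\label{sym}
Suppose that a group acts on $\Lambda$ by isometries. Then $\mu(\Lambda)$ is attained by $\Lambda\cap U$ for some invariant subspace $U$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\Lambda)$. If $M_1$ and $M_2$ attain $\mu$, then (L2) gives
\[
\det(M_1+M_2)\le\frac{\mu^{\rk M_1+\rk M_2}}{\mu^{\rk(M_1\cap M_2)}}=\mu^{\rk(M_1+M_2)} .
\]
So $M_1+M_2$ attains $\mu$. The sum $M$ of all minimizers is a finite sum of them, so it is a minimizer, and it is invariant. Let $U$ be its span. Then $M=\Lambda\cap U$, since otherwise $\Lambda\cap U$ would have the same rank and smaller determinant.
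\end{proof}

\noindent{\bf The eigenspaces.}
We recall the following facts about the Johnson scheme \cite{GM,Wilson90}. There is an orthogonal decomposition $\br^N=V_0\oplus\dots\oplus V_w$ into rational subspaces. These are irreducible and pairwise nonisomorphic under $S_n$, and
\[
m_i=\dim V_i=\binom ni-\binom n{i-1}=\binom ni\frac{n-2i+1}{n-i+1}.
\]
In particular $m_i\ge\binom ni/n$ for $i\ge1$. For $j\le w$:
\begin{enumerate}[(i)]
\item the row space of $W_j$ is $V_0\oplus\dots\oplus V_j$;
\item the eigenvalues of $W_jW_j^{\mathsf T}$ are $\binom{w-i}{j-i}\binom{n-j-i}{w-j}$, with multiplicity $m_i$, for $0\le i\le j$;
\item $W_j$ has a diagonal form over $\bz$ with entries $\binom{w-i}{j-i}$, with the same multiplicities.
\end{enumerate}
Thus $L_j=\bz^N\cap\ker W_j$ spans $V_{j+1}\oplus\dots\oplus V_w$, and (L3) gives
\begin{equation}\label{detL}
(\det L_j)^2=\prod_{i=0}^j\left[\binom{n-j-i}{w-j}\Big/\binom{w-i}{j-i}\right]^{m_i}.
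\end{equation}

\begin{example}
Let $(n,w,t)=(4,2,1)$. A null design gives weights $\alpha,\beta,\gamma$ with sum zero to the three perfect matchings of $K_4$. So $L_1$ is the root lattice $A_2$ scaled by $\sqrt2$, and $(\det L_1)^2=12$. Formula \eqref{detL} gives $\frac32\cdot2^3=12$.
\end{example}

\noindent{\bf Definition of $Q_j$ and $D_j$.}
For $1\le j\le w$, let $Q_j=\pi_{V_j}L_{j-1}$. By (L1), $\det Q_j=\det L_{j-1}/\det L_j$. For $i<j$, the quotient of the corresponding brackets in \eqref{detL} is
\[
\frac{n-j+1-i}{w-j+1}\cdot\frac{w-j+1}{j-i}=\frac{n-j+1-i}{j-i}.
\]
Put $u=n-2j+1$ and define $D_j$ by
\begin{equation}\label{defD}
D_j^{2m_j}=\prod_{r=1}^{j}\Big(1+\frac ur\Big)^{m_{j-r}} .
\end{equation}
Then $(\det Q_j)^2=D_j^{2m_j}\binom{n-2j}{w-j}^{-m_j}$. Hence
\begin{equation}\label{detQ}
\det Q_j\le D_j^{m_j},\quad\text{with equality if }j=w .
\end{equation}
In Appendix \ref{upper} we show that
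\begin{equation}\label{Dupper}
D_j\le\min\big\{n^{j/(2u)},\ e^{\sqrt{\pi(n+1)}}\big\}.
\end{equation}

\begin{proposition}\label{mu}
We have $1/\mu(L_t^*)\le e^{\sqrt{\pi(n+1)}}$. If $s^2\ge32n\ln n$, then also $1/\mu(L_t^*)\le n^{n/(2s)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{sym}, $\mu(L_t^*)$ is attained by $M=L_t^*\cap U$ with $U$ invariant under $S_n$. So $U=\bigoplus_{i\in A}V_i$ for a nonempty set $A\subseteq\{t+1,\dots,w\}$. We bound $\det M$ in two ways.

First, let $M_i=M\cap(V_0\oplus\dots\oplus V_i)$. The subspaces are rational, so for $i\in A$ the lattice $\pi_{V_i}M_i$ has full rank in $V_i$. By (L1),
\[
\det M=\prod_{i\in A}\det(\pi_{V_i}M_i).
\]
Take $y\in M_i$ and $z\in L_{i-1}\subseteq L_t$. The only eigenspace in which both can have a nonzero component is $V_i$. Therefore
\[
\langle\pi_{V_i}y,\pi_{V_i}z\rangle=\langle y,z\rangle\in\bz .
\]
So $\pi_{V_i}M_i\subseteq Q_i^*$, and \eqref{detQ} gives $\det(\pi_{V_i}M_i)\ge D_i^{-m_i}$. Hence
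\begin{equation}\label{first}
1/\mu(L_t^*)\le\max_{i\in A}D_i .
\end{equation}
Together with \eqref{Dupper}, this proves the first assertion.

Second, by (L1) and \eqref{detL}, and since $\sum_{i\le t}m_i=\binom nt$,
\begin{equation}\label{second}
\det M=\frac{\det(L_t\cap U^\perp)}{\det L_t}\ge\frac1{\det L_t}\ge2^{-\frac n2\binom nt}.
\end{equation}

Now assume $s^2\ge32n\ln n$, so that $s\ge4$. Let $j=\max A$.

Suppose that $j<t+s/4$. Every $i\in A$ then has $n-2i+1>s/2$, and so
\[
\frac{i}{n-2i+1}<\frac{t+s/4}{s/2}<\frac ns .
\]
The assertion follows from \eqref{Dupper} and \eqref{first}.

Suppose instead that $j\ge t+s/4$. For each integer $i$ with $t\le i<t+s/4$,
\[
\binom n{i+1}\Big/\binom ni=1+\frac{n-2i-1}{i+1}\ge1+\frac s{2n}\ge e^{s/(4n)} .
\]
There are at least $s/4$ such integers, and $j\le n/2$. Hence $\binom nj\ge e^{s^2/(16n)}\binom nt\ge n^2\binom nt$. It follows that $\rk M\ge m_j\ge n\binom nt$, and \eqref{second} gives $1/\mu(L_t^*)\le\sqrt2\le n^{n/(2s)}$.
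\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{wilson}, $b$ has an integral decomposition $z_0$. The vector $a=z_0-x$ lies in $\ker W_t$, which is the span of $L_t$. Apply Lemma \ref{round} to obtain $X\in L_t+a$, and put $z=x+X$. Then $z\in z_0+L_t$ is an integral decomposition of $b$. Since $N\le2^n$,
\[
\|z-x\|_\infty\le Cn^{3/2}/\mu(L_t^*).
\]
If $t\le n/3$, then $s\ge n/3$. For all but finitely many $n$, Proposition \ref{mu} then gives $1/\mu(L_t^*)\le n^{3/2}$, and the remaining $n$ are absorbed by the constant.

For general $t$, the first bound of Proposition \ref{mu} always applies. If the second does not, then $\frac ns\ln n\ge c\sqrt n$. In both cases the error is at most $\exp(C\min\{\sqrt n,\frac ns\ln n\})$.
\end{proof}

\section{Exact Johnson-Type Bounds for Constant-Weight Codes}

Write $B=B(n,t)$. The constant vector $(\lambda/\lambda_0)\one$ is a real decomposition of $\lambda\one$. Theorem \ref{main} therefore gives a quantitative form of Wilson's theorem.

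\begin{proposition}\label{design}
Suppose that $\lambda\ge B\lambda_0$ and that \eqref{div} holds. Then there is a $t$-$(n,w,\lambda)$ design in which the multiplicity of every $w$-set is within $B$ of $\lambda/\lambda_0$.
\end{proposition}

In particular, for $n\ge3t$, a $t$-$(n,t+1,\lambda)$ design exists for every $\lambda\ge Cn^4$ that satisfies \eqref{div}. The constant does not depend on $t$.

\vspace{2mm}
\noindent{\bf Construction of an optimal code.}
The upper bound on the multiplicities lets us remove repeated blocks by a standard inflation. Let $g=q-1$ be a power of a prime $p>w$, and identify the nonzero symbols with $\mathbb F_g$. Suppose that \eqref{div} holds and that
\begin{equation}\label{range}
B\lambda_0\le\lambda\le(g^{w-t}-B)\lambda_0 .
\end{equation}
The design $z$ of Proposition \ref{design} then satisfies $0\le z(S)\le g^{w-t}$ for all $S$.

For each $w$-set $S$, take a Reed--Solomon code of dimension $t$ in $\mathbb F_g^S$ and choose $z(S)$ of its $g^{w-t}$ cosets. Regard their elements as $q$-ary words with support $S$, and let $\C$ consist of all the words obtained. These words are distinct.

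Each coset takes every value exactly once on any $t$ coordinates of $S$. So a word of weight $t$ with support $T$ is covered by exactly $\sum_{S\supseteq T}z(S)=\lambda$ codewords. Thus $\C$ attains \eqref{johnson}.

\begin{proposition}\label{code}
Let $q-1$ be a power of a prime greater than $w$, and let $\lambda$ satisfy \eqref{range}. Then
\[
A_q(n,w,t;\lambda)=\lambda(q-1)^t\binom nt\Big/\binom wt
\]
if and only if \eqref{div} holds.
\end{proposition}

\begin{proof}
The construction proves sufficiency. Conversely, equality forces every word of weight $t$ to be covered exactly $\lambda$ times. A word of weight $i\le t$ then agrees on its support with exactly
\[
\lambda g^{t-i}\binom{n-i}{t-i}\Big/\binom{w-i}{t-i}
\]
codewords. Since $p>w$, the denominator is coprime to $g$, and \eqref{div} follows.
\end{proof}

For $t\le n/3$, the range \eqref{range} is nonempty once $g^{w-t}\ge Cn^3$. No upper bound is placed on the weight beyond $w<n-t$.

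\begin{example}
Let $w=t+1$ and $n=t+\ell$, where $\ell>2t$ is prime and $t\ge1$. For $1\le j\le t+1$ we have $\ell\binom{\ell+j-1}{j-1}=j\binom{\ell+j-1}{j}$ and $\gcd(j,\ell)=1$. Hence \eqref{div} holds for every $\lambda$. For any prime $q-1\ge Cn^3$, the bound \eqref{johnson} is therefore attained for \emph{every} list size from $B\ell$ to $(q-1-B)\ell$. The weight here can be $(1/3-o(1))n$.
\end{example}

\section{When the Strength Approaches Half the Length}

In this section $w=t+1\le n/2$ and $w\ge n/4$. Here $L_t=Q_w$ spans the irreducible space $V_w$. Write $D=D_w$ and $m=m_w$. By \eqref{detQ} and Lemma \ref{sym},
\begin{equation}\label{stable}
\det L_t=D^{m}\quad\text{and}\quad\mu(L_t)=D .
\end{equation}
Put
\[
h=\max\{s,\sqrt n\},\qquad\Gamma=\frac nh\ln\Big(2+\frac{h^2}n\Big).
\]
In Appendix \ref{lower} we show that
\begin{equation}\label{Dlower}
D\ge e^{\Gamma/120}/n .
\end{equation}

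\subsection{Sharpness of Theorem \ref{main}}

\begin{proposition}\label{sharp}
Let $K$ be a positive integer with $10Kn^{5/2}<e^{\Gamma/120}$. There is a divisible multi-hypergraph $b$ that has a real decomposition with all entries in $[K-\frac12,K+\frac12]$, but has no decomposition.
\end{proposition}

\begin{proof}
Let $a\in V_w$ be a point at maximum distance $R$ from $L_t$. Balls of radius $R$ about the lattice points cover $V_w$, and the unit ball has volume at most $(2\pi e/m)^{m/2}$. By \eqref{stable} and $m\ge N/n$,
\[
R\ge D\sqrt m/5\ge D\sqrt N/(5\sqrt n).
\]
Choose $z_0\in\bz^N$ with $\|z_0-a\|_\infty\le1/2$, and put
\[
b=W_t(z_0+K\one),\qquad x=z_0-a+K\one .
\]
Then $b$ is divisible. Since $W_ta=0$, the vector $x$ is a real decomposition of $b$, and its entries lie in the stated interval.

Any integral decomposition $z$ of $b$ has $z-x\in a+L_t$. Hence $|z-x|\ge R$, and so $\|z-x\|_\infty\ge D/(5\sqrt n)$.

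Suppose that $z\ge0$. For $T\subset S$ we have $z(S)\le b(T)\le(K+\frac12)n$. So $\|z-x\|_\infty\le2Kn$, and therefore $D\le10Kn^{3/2}$. This contradicts \eqref{Dlower}.
\end{proof}

If $s\le\sqrt n$, then $\Gamma=\sqrt n\ln3$. If $s\ge n^{2/3}$, then $\Gamma\ge\frac n{3s}\ln n$. In both ranges, Proposition \ref{sharp} matches Theorem \ref{main} up to the constant in the exponent and a fixed power of $n$.

Moreover, $\Gamma/\ln n\to\infty$ whenever $s=o(n)$. So for $w=t+1$, a polynomial bound in Theorem \ref{main} is possible if and only if $t/n$ stays bounded away from $1/2$.

\subsection{Binary Codes in the Middle Layer}

For fixed weight, the binary codes that attain the Johnson bound are so numerous that they carry on the order of $\log n$ bits of freedom per codeword \cite{KeevashCount}. In the middle layer almost no freedom remains.

\begin{proposition}\label{count}
Let $n=2w$ be large and let $t=w-1$. For each $\lambda$, the number of binary codes that attain \eqref{johnson} is at most $\exp(Ne^{-c\sqrt n})$. In particular, this bounds the number of Steiner systems $S(w-1,w,2w)$.
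\end{proposition}

\begin{proof}
Fix one such code, if there is one. Subtracting its indicator vector from those of all such codes gives distinct vectors of $L_t$ with squared norm at most $N$. By Theorem \ref{rm} and \eqref{stable}, there are at most $\frac32\exp(\pi\tau^2N/D^2)$ such vectors. Here $\tau\le Cn$, while $D\ge e^{c\sqrt n}$ by \eqref{Dlower}.
\end{proof}

\section{Conclusion}

The arithmetic step in the construction of designs costs only a polynomial factor for $t\le(1/2-\varepsilon)n$, and it costs more beyond that range. This makes the Johnson-type bound exact for codes of linear weight with large list size.

Two limitations remain. Proposition \ref{sharp} concerns general multi-hypergraphs, and we do not know whether the same loss occurs for $b=\lambda\one$. Also, Propositions \ref{design} and \ref{code} require $\lambda\ge B\lambda_0$. For $w=t+1$ this threshold is polynomial in $n$, and we expect that it can be made polynomial in $t$ and $\log n$.

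\vspace{2mm}
\noindent{\bf Conjecture.} For $t\ge2$ and $n\ge3t$, a $t$-$(n,t+1,\lambda)$ design exists for every $\lambda\ge(t\ln n)^C$ that satisfies \eqref{div}.

\appendices

\section{On $D_j$ and the Proof of \eqref{Dupper}}\label{upper}

Recall that $u=n-2j+1\ge1$. Since
\[
\sum_{i<j}m_i=\binom n{j-1}=\frac ju\,m_j
\]
and $1+u/r\le1+u\le n$, equation \eqref{defD} gives $D_j^2\le n^{j/u}$.

For the other bound, write $m_i=\binom{n+1}i\frac{n+1-2i}{n+1}$ and put
\begin{equation}\label{rho}
\theta_r=\binom{n+1}{j-r}\Big/\binom{n+1}j=\prod_{a=0}^{r-1}\frac{j-a}{n+2-j+a}.
\end{equation}
Then \eqref{defD} becomes
\begin{equation}\label{logD}
2\ln D_j=\sum_{r=1}^j\theta_r\Big(1+\frac{2r}u\Big)\ln\Big(1+\frac ur\Big).
\end{equation}
The factor with index $a$ in \eqref{rho} equals
\[
1-\frac{u+1+2a}{n+2-j+a}\le\exp\Big(-\frac{u+1+2a}{n+1}\Big).
\]
Hence $\theta_r\le e^{-r(u+r)/(n+1)}$. Using $\ln(1+y)\le\min\{y,\sqrt y\}$, we obtain
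\begin{align*}
2\ln D_j&\le\sum_{r\ge1}\theta_r\big(2+\sqrt{u/r}\big)\\
&\le2\int_0^\infty e^{-\frac{y^2}{n+1}}\,dy+\int_0^\infty e^{-\frac{uy}{n+1}}\sqrt{\frac uy}\,dy\\
&=2\sqrt{\pi(n+1)},
\end{align*}
where $\theta_r=0$ for $r>j$.

\section{On $D_w$ and the Proof of \eqref{Dlower}}\label{lower}

Here $j=w\ge n/4$ and $u=s-1$, so $s/2\le u\le h$. Let $1\le r\le n/(8h)$. Then $r\le w/2$. For $a<r$, the factor with index $a$ in \eqref{rho} equals
\[
\Big(1+\frac{u+1+2a}{w-a}\Big)^{-1}\ge\exp\Big(-\frac{8(u+1+2a)}n\Big).
\]
Since $ru\le n/8$ and $r^2\le n/64$, we get $\theta_r\ge e^{-8r(u+r)/n}\ge e^{-2}$.

Next, $\ln(1+y)\ge2y/(2+y)$ for $y>0$. Therefore
\[
\Big(1+\frac{2r}u\Big)\ln\Big(1+\frac ur\Big)\ge\max\Big\{2,\ \ln\Big(1+\frac{8uh}n\Big)\Big\}.
\]
The right side is at least $\ln(2+h^2/n)$. Indeed, if $h=\sqrt n$, then $2\ge\ln3$. If $h=s\ge\sqrt n$, then $1+8uh/n\ge1+4s^2/n\ge2+s^2/n$.

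All terms of \eqref{logD} are positive, and $\ln(2+h^2/n)\le2\ln n$. Hence
\[
2\ln D\ge e^{-2}\Big(\frac n{8h}-1\Big)\ln\Big(2+\frac{h^2}n\Big)\ge\frac\Gamma{60}-2\ln n ,
\]
which is \eqref{Dlower}.

\begin{thebibliography}{99}
\bibitem{Wilson75} R. M. Wilson, ``An existence theory for pairwise balanced designs, III,'' \emph{J. Combin. Theory Ser. A}, vol. 18, 1975.
\bibitem{LW} E. R. Lamken and R. M. Wilson, ``Decompositions of edge-colored complete graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 89, 2000.
\bibitem{Chee} Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang and X. Zhang, ``Decompositions of edge-colored digraphs: A new technique in the construction of constant-weight codes and related families,'' arXiv preprint, 2014.
\bibitem{Keevash14} P. Keevash, ``The existence of designs,'' arXiv:1401.3665.
\bibitem{GJ} J. E. Graver and W. B. Jurkat, ``The module structure of integral designs,'' \emph{J. Combin. Theory Ser. A}, vol. 15, 1973.
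\bibitem{Wilson73} R. M. Wilson, ``The necessary conditions for $t$-designs are sufficient for something,'' \emph{Utilitas Math.}, vol. 4, 1973.
\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, ``Probabilistic existence of regular combinatorial structures,'' arXiv:1302.4295.
\bibitem{Keevash24} P. Keevash, ``A short proof of the existence of designs,'' arXiv:2411.18291.
\bibitem{Cui} F. Cui, T. Feng, H. Liu, L. Xu, S. Yu and B. Zhao, ``Deterministic polynomial-time constructions of Steiner systems $S(t,t+1,v)$,'' arXiv:2612.48332.
\bibitem{WLS} X. Wang, S. Li and M. Shi, ``The existence of generalized Steiner systems,'' arXiv:2611.26226.
\bibitem{Teirlinck} L. Teirlinck, ``Non-trivial $t$-designs without repeated blocks exist for all $t$,'' \emph{Discrete Math.}, vol. 65, 1987.
\bibitem{Wilson90} R. M. Wilson, ``A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets,'' \emph{European J. Combin.}, vol. 11, 1990.
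\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, ``A reverse Minkowski theorem,'' \emph{Ann. of Math.}, vol. 199, 2024; arXiv:1611.05979.
\bibitem{DR} D. Dadush and O. Regev, ``Towards strong reverse Minkowski-type inequalities for lattices,'' in \emph{Proc. FOCS}, 2016; arXiv:1606.06913.
\bibitem{Ban} W. Banaszczyk, ``Inequalities for convex bodies and polar reciprocal lattices in $\br^n$,'' \emph{Discrete Comput. Geom.}, vol. 13, 1995.
\bibitem{Grayson} D. R. Grayson, ``Reduction theory using semistability,'' \emph{Comment. Math. Helv.}, vol. 59, 1984.
\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H os--Ko--Rado Theorems: Algebraic Approaches}. Cambridge Univ. Press, 2016.
\bibitem{KeevashCount} P. Keevash, ``Counting designs,'' arXiv:1504.02909.
\end{thebibliography}

\end{document}
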